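\documentclass{amsart}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\norm}[1]{\| #1 \|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{carleson}{Carleson's Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Schnorr randomness and Fourier series]{A short proof that Carleson's Theorem characterizes Schnorr randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p>1$ be computable. Franklin, McNicholl, and Rute proved that the Fourier series of a computable vector in $L^p[-\pi,\pi]$ converges at every Schnorr random point, and that at any other point some computable function has a divergent Fourier series. We give short proofs of both statements. The first follows directly from the Carleson--Hunt inequality. For the second, the only analytic tools needed are the Weierstrass approximation theorem and the power series of $\log(1-z)$.
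\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An almost-everywhere theorem leaves a null set of exceptions for each function to which it applies. If only computable functions are admitted, countably many null sets remain, and the points outside all of them often turn out to be the random points for a standard notion of randomness. This happens for the ergodic theorem \cite{GHR}, for the differentiability of monotone functions \cite{BMN}, and for the Lebesgue Differentiation Theorem \cite{PRS,Rute}. Our subject is the following theorem, due to Carleson \cite{Carleson} for $p=2$ and to Hunt \cite{Hunt} in general.

\begin{carleson}
For $1<p<\infty$, every $f\in L^p[-\pi,\pi]$ is almost everywhere the sum of its Fourier series.
\end{carleson}

Franklin, McNicholl, and Rute \cite{FMR} identified the corresponding notion as Schnorr randomness. Their result has two halves, and we give a simpler proof of each.

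\begin{theorem}\label{thm:conv}
Let $p>1$ be a computable real, and let $f$ be a computable vector in $L^p[-\pi,\pi]$. Then the Fourier series of $f$ converges at each Schnorr random $t_0\in[-\pi,\pi]$.
\end{theorem}

\begin{theorem}\label{thm:div}
For each $t_0\in[-\pi,\pi]$ that is not Schnorr random, some computable function $f:[-\pi,\pi]\to\C$ has a Fourier series that diverges at $t_0$. Moreover, $f$ can be chosen so that the partial sums are unbounded at $t_0$.
\end{theorem}

In \cite{FMR}, Theorem \ref{thm:conv} is obtained by turning the Carleson--Hunt inequality into a computable modulus of almost-everywhere convergence, turning that modulus into an integral test, and applying a theorem of Miyabe \cite{Miyabe}. We start from the same inequality, but we write $f$ as a series of polynomials and apply the inequality to each term. The maximal function of a polynomial is computable, so a Schnorr test can be read off at once. This is the usual passage from a maximal inequality to pointwise convergence; effective versions of it for other operators appear in \cite{PRS,Rute,FRR}.

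Most of the work in \cite{FMR} goes into Theorem \ref{thm:div}, which effectivizes the theorem of Kahane and Katznelson \cite{KK} that the Fourier series of a continuous function can diverge on any given null set. We keep two ideas of Kahane and Katznelson: the logarithm of a function with positive real part has bounded imaginary part, and a shift of frequencies makes the whole logarithm appear as a block of a Fourier series. What we change is the way the logarithm is produced. In \cite{FMR} one starts from harmonic measure in the disk and reaches a polynomial through three lemmas. We start from an arbitrary positive polynomial and obtain the logarithm by substituting a polynomial into $\sum_j z^j/j$. The argument never leaves the circle, and every object in the construction, other than the final sum, is a finite list of rationals.

The classical construction has other treatments, among them Katznelson's \cite[Ch.~II, \S3]{Katznelson} and a real-variable one by Karagulyan \cite{Karagulyan}; neither concerns computability. Franklin, Rodriguez, and Rojas \cite{FRR} have recently studied a Martin-L\"of analogue for weakly computable vectors. We know of no earlier proof of Theorem \ref{thm:div} other than that of \cite{FMR}.

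Section \ref{sec:bg} lists the facts we assume. Theorem \ref{thm:conv} is proved in Section \ref{sec:conv} and Theorem \ref{thm:div} in Section \ref{sec:div}. Section \ref{sec:compl}, which neither proof needs, identifies the limit in Theorem \ref{thm:conv} and shows that this theorem implies Carleson's. Section \ref{sec:conclusion} compares the arguments.

\section{Background and preliminaries}\label{sec:bg}

\subsection{Fourier analysis}

Lebesgue measure is denoted by $\mu$, and $e_n(t)=e^{int}$. For $f\in L^1[-\pi,\pi]$ put
\[
c_n(f)=\frac1{2\pi}\int_{-\pi}^{\pi}f\,e_{-n}\,d\mu,\qquad
S_N(f)=\sum_{|n|\le N}c_n(f)e_n,\qquad
S^*(f)=\sup_N|S_N(f)|.
\]
By a \emph{polynomial} we always mean a trigonometric polynomial, viewed as a function on $\R$. The \emph{frequencies} of a polynomial $h$ are the $n$ with $c_n(h)\neq0$, and $\deg h$ is the least $d\in\N$ with $S_d(h)=h$. We call $h$ \emph{rational} if its coefficients lie in $\Q[i]$, \emph{positive} if all its values are positive reals, and \emph{analytic} if it has no negative frequencies. If $h$ is analytic, then so is $h^j$, and $c_0(h^j)=c_0(h)^j$.

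The Carleson--Hunt inequality \cite{Hunt} (see also \cite{Fefferman}) says that $S^*$ is bounded on $L^p[-\pi,\pi]$ for $1<p<\infty$. As in \cite{FMR}, we use it in the following form: for each such $p$ there is a positive integer $C$ with
\begin{equation}\label{eq:CH}
\norm{S^*(h)}_1\le C\norm{h}_p\qquad\text{for all } h\in L^p[-\pi,\pi].
\end{equation}

\subsection{Computable analysis}

\begin{definition}
Let $p\ge1$ be computable. We call $f\in L^p[-\pi,\pi]$ a \emph{computable vector} if, given $k$, one can compute a rational polynomial within $2^{-k}$ of $f$ in the $L^p$-norm.
\end{definition}

\emph{Computable function} has its usual meaning \cite{PR,Weihrauch}; in particular, such a function is continuous. Rational polynomials are computable functions, and absolute values and finite maxima preserve computability, all uniformly. We need two further standard facts \cite[Ch.~0]{PR}.
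\begin{enumerate}
\item[(C1)] If a computable sequence of functions converges uniformly at a computable rate, then its limit is computable.
\item[(C2)] The maximum and minimum of a real computable function on a closed interval with computable endpoints are computable, uniformly in these data.
\end{enumerate}
By (C2), it is a computably enumerable condition that a computable function satisfy a strict bound throughout a finite union of such intervals. So if there exists a finite object that meets finitely many conditions of this kind, we can find one by trying all candidates in parallel. We then say that it is found \emph{by search}.

\subsection{Algorithmic randomness}

A sequence $\{V_n\}_{n\in\N}$ of open subsets of $\R$ is \emph{computable} if the closed rational intervals contained in $V_n$ can be enumerated uniformly in $n$. Equivalently, $V_n$ is the union of a family of open rational intervals that can be enumerated uniformly in $n$.

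\begin{definition}[Schnorr \cite{Schnorr}]
Such a sequence is a \emph{Schnorr test} if $\mu(V_n)$ is at most $2^{-n}$ and is computable uniformly in $n$. A real is \emph{Schnorr random} if it lies in $\bigcap_nV_n$ for no Schnorr test.
\end{definition}

We work directly from this definition.

\section{Proof of Theorem \ref{thm:conv}}\label{sec:conv}

Fix $C$ as in \eqref{eq:CH}, and compute rational polynomials $\tau_k$ with
\begin{equation}\label{eq:tau}
\norm{f-\tau_k}_p<4^{-k-2}/C.
\end{equation}
Let $h_0=\tau_0$ and $h_k=\tau_k-\tau_{k-1}$ for $k\ge1$. Then $f=\sum_kh_k$ in $L^p$, and \eqref{eq:CH} gives $\norm{S^*(h_k)}_1<4^{-k}$ for $k\ge1$. The function $S^*(h_k)=\max_{N\le\deg h_k}|S_N(h_k)|$ is computable uniformly in $k$.

Let $k\ge1$. By Chebyshev's inequality, the compact set of $t\in[-\pi,\pi]$ with $S^*(h_k)(t)\ge2^{-k}$ has measure less than $2^{-k}$. Hence there is a finite union $W_k$ of open rational intervals such that
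\[
\mu(W_k)<2^{-k}\qquad\text{and}\qquad S^*(h_k)<2^{-k}\ \text{ on }[-\pi,\pi]\setminus W_k,
\]
and we find one by search. The sets $V_n=\bigcup_{k>n}W_k$ form a Schnorr test, since $\mu(V_n)$ is at most $2^{-n}$ and is within $2^{-m}$ of the rational number $\mu(\bigcup_{n<k\le m}W_k)$ for all $m>n$. The Schnorr random point $t_0$ lies outside some $V_n$, and therefore $\sum_kS^*(h_k)(t_0)<\infty$.

Fourier coefficients are continuous functionals on $L^p$, so
\[
S_N(f)(t_0)=\sum_kS_N(h_k)(t_0).
\]
The $k$th term on the right has modulus at most $S^*(h_k)(t_0)$, and it equals $h_k(t_0)$ once $N\ge\deg h_k$. By dominated convergence for series,
\begin{equation}\label{eq:limit}
\lim_NS_N(f)(t_0)=\sum_kh_k(t_0)=\lim_k\tau_k(t_0).
\end{equation}
This proves the theorem. \qed

\section{Proof of Theorem \ref{thm:div}}\label{sec:div}

We use two lemmas. The first rewrites a Schnorr test as a sequence of polynomials, and the second takes their logarithms.

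\begin{lemma}\label{lm:test}
If $t_0$ is not Schnorr random, then there is a computable sequence $\{u_k\}_{k\in\N}$ of positive rational polynomials such that $c_0(u_k)<\exp(-4^k)$ for all $k$ and $u_k(t_0)>1$ for infinitely many $k$.
\end{lemma}

\begin{lemma}\label{lm:log}
From a positive rational polynomial $u$ one can compute a rational polynomial $R$, with only positive frequencies, such that everywhere
\[
|\Im R|<3\qquad\text{and}\qquad \Re R>\ln\frac{u}{c_0(u)}-1.
\]
\end{lemma}

The first proof begins with the standard passage to a total Solovay test \cite{DG}.

\begin{proof}[Proof of Lemma \ref{lm:test}]
Let $\{V_n\}_{n\in\N}$ be a Schnorr test with $t_0\in\bigcap_nV_n$. Effectively write each $V_n$ as a union of closed rational intervals with disjoint interiors, and merge these lists into one computable sequence $I_0,I_1,\ldots$. Then $t_0\in I_j$ for infinitely many $j$, and $\sum_j\mu(I_j)=\sum_n\mu(V_n)$ is a computable real. So we can compute $m_0<m_1<\cdots$ with $\sum_{j\ge m_k}\mu(I_j)<\exp(-4^k)$. Infinitely many of the sets $G_k=\bigcup_{m_k\le j<m_{k+1}}I_j$ contain $t_0$.

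It now suffices to compute a real-valued rational polynomial $u=u_k$ with
\[
u>0\ \text{ everywhere},\qquad u>1\ \text{ on }G_k,\qquad c_0(u)<\exp(-4^k).
\]
Since $\mu(G_k)<\exp(-4^k)$, these inequalities hold for the continuous periodic function $\eta+\max\{0,\,1-\dist(t,G_k+2\pi\Z)/\eta\}$ when $\eta>0$ is small. They persist under small uniform perturbations. By the Weierstrass approximation theorem they hold for some real-valued rational polynomial, and we find one by search.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:log}]
Let $a=c_0(u)$ and $P=a+2\sum_{n\ge1}c_n(u)e_n$. Then $P$ is an analytic rational polynomial with $\Re P=u$ and $c_0(P)=a>0$. Since $u$ has a positive minimum and
\[
|1-\delta P|^2=1-\delta\,(2u-\delta|P|^2),
\]
there are rationals $\delta>0$ and $\rho<1$ with $\norm{1-\delta P}_\infty<\rho$. Find such a pair by search, and set $w=1-\delta P$. Then $|w|<\rho$, and so $|c_0(w)|<\rho$ as well.

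For $|z|<1$ the principal logarithm satisfies $\Log(1-z)=-\sum_{j\ge1}z^j/j$. Taking $z=w(t)$ and $z=c_0(w)=1-\delta a$ and subtracting, we get
\begin{equation}\label{eq:log}
\Log\frac Pa=\sum_{j\ge1}\frac{c_0(w)^j-w^j}{j}.
\end{equation}
Because $\Re P=u>0$, the left side has imaginary part in $(-\pi/2,\pi/2)$ and real part $\ln(|P|/a)\ge\ln(u/a)$. On the right side, the $j$th term has modulus at most $2\rho^j$, and it is a rational polynomial with only positive frequencies because $w$ is analytic. Compute $m$ with $2\rho^{m+1}/(1-\rho)<1$, and let $R$ be the sum of the first $m$ terms. Then $|R-\Log(P/a)|<1$ everywhere, which gives both inequalities.
\end{proof}

We can now prove the theorem. Take $u_k$ from Lemma \ref{lm:test}, let $R_k$ be the polynomial that Lemma \ref{lm:log} computes from $u_k$, and let $d_k=\deg R_k$. Put $n_0=d_0+1$ and $n_{k+1}=n_k+d_k+d_{k+1}+1$, so that the blocks $[n_k-d_k,\,n_k+d_k]$ are pairwise disjoint and lie to the right of $0$. Define
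\[
f=\sum_{k}2^{-k}e_{n_k}\bigl(R_k-\overline{R_k}\bigr).
\]
The $k$th term is a rational polynomial of modulus $2^{1-k}|\Im R_k|<6\cdot2^{-k}$, so $f$ is a computable function by (C1).

The frequencies of the $k$th term lie in the $k$th block. Those of $e_{n_k}R_k$ are greater than $n_k$, and those of $e_{n_k}\overline{R_k}$ are less than $n_k$. Hence
\[
S_{n_k+d_k}(f)-S_{n_k}(f)=2^{-k}e_{n_k}R_k.
\]
For each of the infinitely many $k$ with $u_k(t_0)>1$ we have $\Re R_k(t_0)>4^k-1$, and so
\[
\bigl|S_{n_k+d_k}(f)(t_0)-S_{n_k}(f)(t_0)\bigr|>2^{-k}(4^k-1)\ge2^k-1.
\]
Thus $\{S_N(f)(t_0)\}_{N\in\N}$ is unbounded. \qed

\medskip
The function $f$ depends only on the test $\{V_n\}_{n\in\N}$, so it serves for all points of $[-\pi,\pi]\cap\bigcap_nV_n$ at once. Its defining series also shows that it is a computable vector in $L^p[-\pi,\pi]$ for every computable $p\ge1$. Theorem \ref{thm:div} therefore contains the converse of Theorem \ref{thm:conv}.

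\section{Two complements to Theorem \ref{thm:conv}}\label{sec:compl}

Throughout this section $p>1$ is computable. A \emph{Cauchy name} of $f\in L^p[-\pi,\pi]$ is a sequence of rational polynomials $\sigma_n$ that converges to $f$ in $L^p$ and satisfies $\norm{\sigma_n-\sigma_{n+1}}_p<2^{-n-1}$. In \cite[\S5]{FMR} a computable Cauchy name is used to assign to $f$ the \emph{canonical value} $\lim_n\sigma_{2n}(t_0)$ at a Schnorr random $t_0$, and a separate argument shows that the Fourier series converges to this value. Here that fact is already contained in \eqref{eq:limit}.

\begin{corollary}[\cite{FMR}]
If $\{\sigma_n\}_{n\in\N}$ is a computable Cauchy name of $f$ and $t_0\in[-\pi,\pi]$ is Schnorr random, then $\lim_n\sigma_{2n}(t_0)$ exists and equals $\lim_NS_N(f)(t_0)$.
\end{corollary}

\begin{proof}
Since $\norm{f-\sigma_{2n}}_p<4^{-n}$, the polynomials $\tau_k=\sigma_{2(k+b)}$ satisfy \eqref{eq:tau} for a large enough integer $b$. Apply \eqref{eq:limit}.
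\end{proof}

Inequality \eqref{eq:CH} is the one deep result that we, like the authors of \cite{FMR}, quote. Some input of this strength is unavoidable, because any proof of Theorem \ref{thm:conv} yields a proof of Carleson's Theorem. The next argument uses only M.~Riesz's theorem that $S_N(g)\to g$ in $L^p$ for all $g\in L^p[-\pi,\pi]$ \cite[Ch.~VII]{Zygmund}.

\begin{proposition}
If Theorem \ref{thm:conv} holds for $p$, then the Fourier series of every $g\in L^p[-\pi,\pi]$, computable or not, converges almost everywhere.
\end{proposition}

\begin{proof}
Suppose the conclusion fails for $g$. Choose a rational $\delta>0$ such that $\limsup_{M,N}|S_N(g)-S_M(g)|>2\delta$ on a set of measure greater than $\delta$. Let $k\in\N$. If $M$ is large and $N$ is large in terms of $M$, then $h=S_N(g)-S_M(g)$ satisfies $\norm h_p<2^{-k}$, and $S^*(h)>\delta$ on a subset of $[-\pi,\pi]$ of measure greater than $\delta$. By continuity we may take this subset to be a finite union of closed rational intervals, and then perturb $h$ to make it rational. So we can find such a rational polynomial $h_k$ by search.

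Define $n_k$ from $d_k=\deg h_k$ as in Section \ref{sec:div}. Then $f=\sum_ke_{n_k}h_k$ is a computable vector, and
\[
S_{n_k+N}(f)-S_{n_k-N-1}(f)=e_{n_k}S_N(h_k)\qquad(0\le N\le d_k).
\]
Thus the Fourier series of $f$ diverges wherever $S^*(h_k)>\delta$ for infinitely many $k$. The set of such points has measure at least $\delta$, so it contains a Schnorr random point. This contradicts Theorem \ref{thm:conv}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The convergence proof is shorter than the original because it estimates the polynomials $h_k$ and not the tails of the Fourier series of $f$. A tail requires a supremum over infinitely many $N$, which \cite{FMR} handles with moduli of almost-everywhere convergence and integral tests. For a polynomial the supremum is a finite maximum, and neither device is needed.

The divergence proof is shorter because the polynomial approximation comes before the logarithm. In \cite{FMR} it comes after, so one must compute the analytic extension of harmonic measure up to the boundary, retreat to a smaller circle with a modulus of uniform continuity, and truncate a Taylor series there. The classical treatments have their own costs. Katznelson \cite{Katznelson} estimates a sum of Cauchy kernels attached to arcs of equal length and then takes a holomorphic logarithm in the disk. Karagulyan \cite{Karagulyan} determines level sets of the Hilbert transform of an indicator function and then passes to an oscillatory limit. In Section \ref{sec:div} no kernel is estimated, and the only property of the covering intervals that matters is their total length. What remains is close to Fej\'er's example of a continuous function whose Fourier series diverges at one point \cite[Ch.~VIII, \S1]{Zygmund}. That example is built from partial sums of $\sum_j(z^j-\bar z^j)/j$ with $z=e^{it}$, and \eqref{eq:log} replaces $e^{it}$ by the polynomial $w(t)$.

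\end{document}
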